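\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{The Exact Size of Range Top-$k$ and Selection Encodings for Every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A range top-$k$ encoding of an array $A[1..n]$ is a bit string that determines, for every subarray, the positions of its $k$ largest elements in sorted order. Gawrychowski and Nicholson found the optimal length of such a string up to a factor $1+o(1)$ when $k=o(n)$. We find it exactly, for all $1\le k\le n$, by giving a bijective encoding and a recurrence for the number of codewords. We then prove that the optimal length is
\[
(k+1)nH\big(\tfrac1{k+1}\big)-k\,\Phi(n/k)+2\lg k-\tfrac32\lg n+\Oh(1)
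\]
bits, where $H$ is the binary entropy, $\Phi$ is an explicit bounded function, and the error is bounded by an absolute constant. Finally, for every $k$ we give a data structure that exceeds the optimum by only $o(n)$ bits and answers range selection queries in time polylogarithmic in $n$.
\end{abstract}

\section{Introduction}

The answers to all range queries of a given type often carry much less information than the array itself. An \emph{encoding} stores only these answers, and we call it a \emph{data structure} if it also returns them quickly. The standard example is the position of the range maximum, for which $2n-\Theta(\lg n)$ bits are necessary and $2n+o(n)$ bits allow constant query time~\cite{FH11}. We study two generalizations, in which an array $A[1..n]$ and a parameter $k$ are fixed in advance.

\begin{itemize}
\item \textbf{Range top-$k$:} given $[i,j]$, list the positions of the $k$ largest elements of $A[i..j]$ by decreasing value. A range shorter than $k$ is listed in full.
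\item \textbf{Range $k$-selection:} given $[i,j]$ and $k'\le k$, return the position of the $k'$-th largest element of $A[i..j]$.
\end{itemize}

Both problems ask for the same information. Let $N_k(n)$ be the number of different tables of answers over all arrays of length $n$, so that an optimal encoding has $\lceil\lg N_k(n)\rceil$ bits. Put
\[
\gamma=(k+1)^{k+1}/k^k,\qquad\text{so that}\qquad \lg\gamma=(k+1)H\big(\tfrac1{k+1}\big).
\]

Grossi et al.~\cite{GINRS17} gave data structures with $\Oh(n\lg k)$ bits and optimal query times. Gawrychowski and Nicholson~\cite{GN15} proved that $\lg N_k(n)\le n\lg\gamma$, and that $\lg N_k(n)\ge(1-o(1))n\lg\gamma$ if $k=o(n)$. To our knowledge these are still the best published bounds; see~\cite{JS25} for a survey. Their general lower bound has a free parameter, whose best choice leaves a gap of order $\sqrt{nk}\lg(k+1)$ bits. For large $k$ this gap is superlinear. Their encoding does not support fast queries, and their data structure uses more space and time polynomial in $k$.

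\subsubsection{Our Results}

We close the gap for all $n$ and $k$; see Table~\ref{tab}. Theorem~\ref{thm:exact} shows that the tables of answers are in bijection with the integer sequences satisfying $0\le p_m<m$ and $p_{m+1}\le p_m+k$. This gives a recurrence for $N_k(n)$ and a polynomial-time encoding of exactly optimal length.

Our main result, Theorem~\ref{thm:main}, evaluates this length. Let
\[
f_z(y)=\sum_{0\le j\le y}\frac{(-z)^j(y-j)^j}{j!}.
\]
For $t>0$, let $1/\Lambda(t)$ be the least positive root of the polynomial $z\mapsto f_z(t+1)$, and define
\[
\Phi(t)=\int_0^t\lg\frac{e}{\Lambda(u)}\,du,\qquad
\mathcal E=n\lg\gamma-k\,\Phi(n/k)+2\lg k-\tfrac32\lg n .
\]
We prove that $\lg N_k(n)=\mathcal E+\Oh(1)$ uniformly for $1\le k\le n$. On $[1,\infty)$ the function $\Phi$ increases from $2\lg e$ to a finite limit $\Phi(\infty)$, numerically about $6.04$. For $k=\Oh(\sqrt n)$ one may replace $\Phi(n/k)$ by this limit. In particular, $n\lg\gamma$ exceeds the optimum by $\Theta(k+\lg n)$ bits.

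\begin{table}[t]
\centering
\caption{\label{tab}Previous and new bounds, in bits. Times are for one selection query, and $c$ is any constant. The bound marked $\dagger$ assumes $k=o(n)$.}
\scriptsize
\begin{tabular}{|l|l|l|l|}
\hline
Ref. & Lower Bound & Upper Bound & Query Time\\
\hline
\cite{GINRS17} & $n\lg k-\Oh(n+k\lg k)$ & $\Oh(n\lg k)$ & $\Oh(1+\lg k'/\lg\lg n)$\\
\cite{GN15} & $(1-o(1))n\lg\gamma\ \dagger$ & $n\lg\gamma$ & ---\\
\cite{GN15} & & $(k+1.5)nH(\frac{1.5}{k+1.5})+o(n\lg k)$ & $\mathrm{poly}(k\lg n)$\\
\hline
Thm.~\ref{thm:exact},~\ref{thm:main} & $\mathcal E-\Oh(1)$ & $\mathcal E+\Oh(1)$ & ---\\
Thm.~\ref{thm:ds} & & $\mathcal E+\Oh(n/\lg^c n)$ & $\mathrm{polylog}(n)$\\
\hline
\end{tabular}
\end{table}

Theorem~\ref{thm:ds} shows that queries can be supported with little extra space. For every $k$, an additional $\Oh(n/\lg^c n)$ bits allow selection in polylogarithmic time, and hence top-$k$ in polylogarithmic time per reported position. This query time is worse than that of~\cite{GINRS17}, and we do not know whether the optimal times can be reached with $o(n)$ extra bits for all $k$.

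Appendix~\ref{app} treats two weaker queries. Reporting the top $k$ positions as an unordered set divides the number of tables by exactly $k!$. Reporting only the $k$-th largest divides it by exactly $(k-1)!$.

\subsubsection{Discussion of Techniques and Road Map}

The encoding of~\cite{GN15} scans the array from left to right. In Section~\ref{sec:exact} we scan it by decreasing value, after normalizing it by swaps that no query can detect. These swaps are the rewriting rule of Pilaud's $k$-twist congruence~\cite{P18}. It follows from our proof that $N_k(n)$ also counts his acyclic $(k,n)$-twists. For $k=2$ our recurrence is, up to a shift of the index, that of Yang and Zhang~\cite{YZ04} for tandem duplication trees, whose exact and asymptotic enumeration goes back to Gascuel et al.~\cite{GHJM03}.

The main difficulty is to estimate $N_k(n)$ uniformly in $k$, which we do in Section~\ref{sec:size}. Our sequences are walks in a widening wedge. Using the likelihood-ratio order from the theory of total positivity~\cite{K68}, we trap the distribution of the endpoint between the leading eigenvectors of two strips. This is accurate enough up to $n=\Theta(k^2)$. From then on, the upper side of the wedge costs only a constant factor.

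Section~\ref{sec:ds} gives the data structure. It applies planar separators~\cite{F87} to the shallow cutting used in~\cite{JL11,GINRS17}. Each resulting piece is stored in a wavelet tree~\cite{GGV03}, whose root is compressed using the estimates for strips.

\section{Optimal Encodings for Top-$k$ Queries}\label{sec:exact}

Ties are broken by position, so we may assume that $A$ is a permutation. Let $x_m$ be the position of its $m$-th largest element, and let $p_m$ be the number of $i<m$ with $x_i<x_m$. The map $A\mapsto(p_1,\dots,p_n)$ is the usual bijection between permutations and integer sequences with $0\le p_m<m$. We call the array and its sequence \emph{canonical} if $p_{m+1}\le p_m+k$ for all $m<n$.

If $x_{m+1}<x_m$, then $p_{m+1}\le p_m$. Otherwise $p_{m+1}-p_m-1$ is the number of $x_1,\dots,x_{m-1}$ lying between $x_m$ and $x_{m+1}$. So $A$ is canonical if and only if
\begin{equation}\label{eq:canon}
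x_m<x_{m+1}\ \Longrightarrow\ \text{fewer than $k$ of $x_1,\dots,x_{m-1}$ lie in $[x_m,x_{m+1}]$.}
\end{equation}

\subsection{Upper Bound for Encoding Top-$k$ Queries}

\begin{lemma}\label{lem:exists}
For every array, a canonical array with the same answers can be found in polynomial time.
\end{lemma}
\begin{proof}
If \eqref{eq:canon} fails for $m$, swap the values at $x_m$ and $x_{m+1}$. Only the comparison between these two elements changes. A range containing both also contains $k$ larger elements, so no answer changes. Each swap removes an inversion, so at most $\binom n2$ swaps occur. \qed
\end{proof}

\subsection{Lower Bound for Encoding Top-$k$ Queries}

\begin{lemma}\label{lem:unique}
Distinct canonical arrays differ on some query.
\end{lemma}
\begin{proof}
Let the arrays be $A$ and $A'$, and let $m$ be least with $x_m\ne x'_m$. By symmetry assume $x_m<x'_m$. Put $v=x'_m$ and $S=\{x_1,\dots,x_{m-1}\}$. Then $v=x_j$ for some $j>m$. Let $i\ge m$ be least with $x_{i+1}\ge v$, so that $i<j$ and $x_i<v\le x_{i+1}$.

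By \eqref{eq:canon}, the range $[x_i,v]$ contains fewer than $k$ members of $S$. Its answer therefore reveals its largest element outside $S$. In $A'$ this element is at $v$. In $A$ it is not, because $A[x_i]>A[v]$. \qed
\end{proof}

From now on we write $N(n)=N_k(n)$, with $N(0)=1$. Let $a_m(p)$ be the number of canonical sequences of length $m$ that end in $p$.

\begin{theorem}\label{thm:exact}
For all $n,k\ge1$, $N(n)$ is the number of canonical sequences of length $n$, and
\[
\sum_{0\le j\le (n+k)/(k+1)}(-1)^j\binom{n+k-kj}{j}N(n-j)=0 .
\]
An encoding with $\lceil\lg N(n)\rceil$ bits can be computed and decoded in time polynomial in $n$.
\end{theorem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:exists} and~\ref{lem:unique}. The encoding is the lexicographic rank of the canonical sequence. Ranking and unranking need only the number of completions from each state $(m,p_m)$, which dynamic programming provides.

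Let $b_m(q)=\sum_{p\ge q-k}a_m(p)$ for $m\ge1$, and let $b_0(0)=1$. Then $a_{m+1}(q)=b_m(q)$ for $0\le q\le m$. For $m\ge1$ we have $b_m(q)=N(m)$ if $q\le k$, and
\[
b_m(q+1)=b_m(q)-b_{m-1}(q-k)\qquad(k\le q<m+k).
\]
Induction and Pascal's rule give
\[
b_m(q)=\sum_{0\le j\le q/(k+1)}(-1)^j\binom{q-kj}{j}N(m-j)\qquad(0\le q\le m+k).
\]
The recurrence is the identity $b_n(n+k)=0$. \qed
\end{proof}

For example, $N_2(n)=1,2,6,22,92,420,2042$ for $n=1,\dots,7$.

\section{The Size of the Optimal Encoding}\label{sec:size}

In this section all implied constants are absolute, and $X\asymp Y$ means $X=\Theta(Y)$. Put $\theta=k/(k+1)$. Note that $\gamma=(k+1)\theta^{-k}$ and $ek\le\gamma\le e(k+1)$.

\subsection{Walks in a Strip}

A \emph{$k$-walk} is a sequence of nonnegative integers with $p_{i+1}\le p_i+k$. The $k$-walks inside the strip $[0,m-1]$ have a transfer matrix $T_m$, whose entry $(p,q)$ is $1$ if $q\le p+k$ and $0$ otherwise. Define polynomials $F_q$ by
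\begin{equation}\label{eq:gf}
\sum_{q\ge0}F_q(z)y^q=\frac1{1-y+zy^{k+1}} .
\end{equation}
Let $z_m$ be the least positive root of $F_{m+k}$, and let $\lambda_m=1/z_m$. For $0\le p<m$ put $\ell_m(p)=F_p(z_m)$ and $r_m(p)=\ell_m(m-1-p)$. All vectors are extended by zeros to $\mathbb Z$.

\begin{lemma}\label{lem:strip}
The roots defining $z_m$ and $\Lambda(t)$ exist. The vectors $\ell_m$ and $r_m$ are positive left and right eigenvectors of $T_m$ with eigenvalue $\lambda_m\le\gamma$. They satisfy $\ell_m(0)=1$ and $\sum_p\ell_m(p)=\lambda_m$. The function $\Lambda$ is nondecreasing, is at most $e$, and equals $t$ for $t\le1$. Finally,
\begin{equation}\label{eq:round}
k\,\Lambda(m/k)\le\lambda_m\le(k+1)\,\Lambda(m/(k+1)).
\end{equation}
\end{lemma}
\begin{proof}
We have $F_q=1$ for $q\le k$, and $F_{q+1}=F_q-zF_{q-k}$ for $q\ge k$. Increase $z$ from $0$ until one of $F_0,\dots,F_{m+k}$ vanishes. This happens because $F_{k+1}=1-z$, and at that moment all of them are nonnegative. If $q$ is the first index with $F_q=0$, then $F_{q+1}=-zF_{q-k}<0$. Hence $q=m+k$ and $z=z_m$. Summing the recurrence gives
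\[
F_q(z_m)=z_m\sum_{p=\max(0,q-k)}^{m-1}F_p(z_m)\qquad(0\le q<m).
\]
This proves the claims on $\ell_m$, and reflecting the strip gives the claim on $r_m$.

So the number of $k$-walks of length $d$ in the strip has exponential growth rate $\lambda_m$. For such a walk the sequence $ki-p_i$ is nondecreasing, so there are at most $\binom{(k+1)d+m}{d}$ of them. Thus $\lambda_m\le\gamma$.

Similarly, $f_z=1$ on $[0,1]$, $f_z(1+t)=1-zt$ for $t\le1$, and $f_z'(y)=-zf_z(y-1)$ for $y>1$. Increase $z$ until $f_z$ has a zero in $[0,t+1]$. The derivative at the first zero is negative, so this zero is $t+1$ and $z=1/\Lambda(t)$. Then $f_z$ is positive on $[0,t]$, where it satisfies $f_z(y)=z\int_{\max(0,y-1)}^tf_z$. Hence $\Lambda(t)$ is the growth rate in $d$ of the volume of $\{y\in[0,t]^d:y_{i+1}\le y_i+1\}$. In particular $\Lambda$ is nondecreasing.

For real $y_i\in[0,m)$ and $p_i=\lfloor y_i\rfloor$ we have
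\[
y_{i+1}\le y_i+k\ \Longrightarrow\ p_{i+1}\le p_i+k\ \Longrightarrow\ y_{i+1}\le y_i+k+1 .
\]
Comparing volumes gives \eqref{eq:round}. Lastly $\Lambda(t)\le\Lambda(\lceil tk\rceil/k)\le\gamma/k$, which tends to $e$ as $k\to\infty$. \qed
\end{proof}

\subsection{Comparing the Wedge with Two Strips}

For nonnegative, finitely supported functions on $\mathbb Z$, write $u\preceq v$ if $u(q)v(p)\le u(p)v(q)$ for all $p<q$. Where both are positive, this says that $v/u$ is nondecreasing. For $k\ge2$, let $\ell_m^-$ and $\lambda_m^-$ be defined like $\ell_m$ and $\lambda_m$, but with $k-1$ in place of $k$.

\begin{lemma}\label{lem:compare}
We have $a_m\preceq\ell_m$ and $r_m\preceq r_{m+1}$. If $k\ge2$, then also $\ell^-_m\preceq a_m$.
\end{lemma}
\begin{proof}
For an interval $I$ let $(U_Iu)(q)=1_I(q)\sum_{p\ge q-k}u(p)$. Suppose that $u\preceq v$, $\min I\le\min J$ and $\max I\le\max J$. We claim that $U_Iu\preceq U_Jv$. For $q<q'$, sum the inequality $u(p')v(p)\le u(p)v(p')$ over $q-k\le p<q'-k\le p'$. This gives the required inequality for the tail sums. Multiplying it by the inequality for $1_I\preceq1_J$ proves the claim.

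The vector $a_1$ is the unit mass at $0$, and $a_i=U_{[0,i-1]}a_{i-1}$. Start from $\ell_m^-(\cdot+m-1)\preceq a_1\preceq\ell_m$, which holds because of the supports. For $i=2,\dots,m$, apply $U_{[i-m,i-1]}$, $U_{[0,i-1]}$ and $U_{[0,m-1]}$ to the three vectors respectively. Each step multiplies the third vector by $\lambda_m$. It shifts the first vector by one and multiplies it by $\lambda_m^-$, since in coordinates moving with the window the step bound is $k-1$. We end with $\ell^-_m\preceq a_m\preceq\ell_m$. For $k=1$, omit the first vector.

Next, iterate $U_{[-1,m-1]}$ and $U_{[0,m-1]}$ on $a_1$. The transfer matrices are primitive, so by the Perron--Frobenius theorem the normalized iterates converge to the positive eigenvectors. Hence $\ell_{m+1}(\cdot+1)\preceq\ell_m$. The reflection $p\mapsto m-1-p$ turns this into $r_m\preceq r_{m+1}$. \qed
\end{proof}

Since $a_m(0)=N(m-1)$, the lemma gives $\ell_m^-\le a_m/N(m-1)\le\ell_m$ entrywise. Summing the entries and using Lemma~\ref{lem:strip}, we get $N(m)\le\gamma^m$ and
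\begin{equation}\label{eq:ratio}
(k-1)\,\Lambda(m/k)\le\frac{N(m)}{N(m-1)}\le(k+1)\,\Lambda(m/k).
\end{equation}
For $k\ge2$ this already determines $\lg N(n)$ to within $\Oh(n/k)$. To reduce the error to $\Oh(1)$ we need finer information about wide strips.

\subsection{Wide Strips}

Let $g(x)=\sin(\sqrt x)/\sqrt x$, an entire function. Below, $k_0\ge s_0$ are sufficiently large integer constants.

\begin{lemma}\label{lem:K}
For each $\eps\in\{0\}\cup\{1/k:k\ge k_0\}$ there is a function $K_\eps(x,s)$, defined for complex $|x|\le20$ and real $s\ge s_0$, analytic in $x$ and real for real $x$, with the following properties. Writing $\zeta=1+x/(2s^2)$,
\begin{align*}
F_q(\zeta/\gamma)&=2s\,\theta^qK_\eps(x,s)\qquad\text{if $\eps=1/k$ and $s=(q+1)/k$},\\
f_{\zeta/e}(s)&=2s\,e^{-s}K_0(x,s).
\end{align*}
Moreover,
\begin{equation}\label{eq:K}
K_\eps=g+\Oh(\eps+1/s),\qquad K_\eps-K_0=\Oh(\eps),\qquad\partial_sK_\eps=\Oh(s^{-2}).
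\end{equation}
\end{lemma}
\begin{proof}
Let $E(w)=(e^{\eps w}-1)/\eps-1$, read as $w-1$ when $\eps=0$, and let $D(w)=E(w)+\zeta e^{-w}$. By \eqref{eq:gf}, $F_q(z)=\frac1{2\pi i}\oint y^q(y-1+zy^{-k})^{-1}dy$ over a large circle. The Laplace transform of $f_z$ is $1/(\beta+ze^{-\beta})$. Substitute $y=\theta e^{\eps w}$ in the first case and $\beta=w-1$ in the second. Then $\theta^{-q}F_q(\zeta/\gamma)$ and $e^sf_{\zeta/e}(s)$ both take the form
\[
\frac1{2\pi i}\int\frac{e^{ws}}{D(w)}\,dw ,
\]
where $\Re w$ is large and fixed and $|\Im w|\le\pi/\eps$.

We first locate the poles. Let $D_*(w)=w-1+e^{-w}$, which has a double zero at $0$. If $\Re w\ge0$ and $w\ne0$, then $|1-e^{-w}|=|w|\,|\int_0^1e^{-wu}du|<|w|$, so $D_*(w)\neq0$. In the region $\Re w\ge-1$, $|\Im w|\le\pi/\eps$ we have $|E(w)+1|=\Omega(|w|)$. Hence in this region $|D(w)|=\Omega(|w|)$ outside a fixed disc, and the same holds for $D_*$. On that disc, $D\to D_*$ uniformly as $\eps\to0$ and $s\to\infty$. So there is a constant $\eta\in(0,1)$ such that $D$ has exactly two zeros in the region with $\Re w\ge-\eta$, counted with multiplicity, and $|D|,|E|=\Omega(|w|)$ on $\Re w=-\eta$.

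Move the contour to $\Re w=-\eta$. The horizontal sides cancel by periodicity if $\eps>0$, and vanish in the limit if $\eps=0$. The expression $2s^2D(v/s)$ is an entire function of $(v,x,1/s,\eps)$, equal to $v^2+x$ when $1/s=\eps=0$. By Rouch\'e's theorem both zeros lie in $|v|<5$. Their residues therefore contribute $2sM$, where
\[
M(x,1/s,\eps)=\frac1{2\pi i}\oint_{|v|=5}\frac{e^v\,dv}{2s^2D(v/s)} .
\]
This function is analytic near $\{|x|\le20\}\times\{(0,0)\}$, and $M(x,0,0)=g(x)$. So $M$ satisfies the three estimates in \eqref{eq:K}.

On the new contour, write
\[
\frac1D=\frac1E-\frac{\zeta e^{-w}}{E^2}+\frac{\zeta^2e^{-2w}}{E^2D}.
\]
The first two terms contribute nothing: $E$ has no zero with $\Re w<0$ and $s>1$, so we can close the contour on the left. What remains is
\[
R_\eps(x,s)=\frac1{2\pi i}\int_{\Re w=-\eta,\ |\Im w|\le\pi/\eps}\frac{\zeta^2e^{w(s-2)}}{E^2D}\,dw ,
\]
which makes sense for every real $s\ge s_0$. The integrand is $\Oh(e^{-\eta s}|w|^{-3})$, and its $s$-derivative is $\Oh(e^{-\eta s}|w|^{-2})$. Since $E(w)=w-1+\Oh(\eps|w|^2)$, it differs from the integrand for $\eps=0$ by $\Oh(\eps e^{-\eta s}|w|^{-2})$. Hence $R_\eps$ and $\partial_sR_\eps$ are $\Oh(e^{-\eta s})$, and $R_\eps-R_0=\Oh(\eps e^{-\eta s})$. Take $K_\eps=M+R_\eps/(2s)$. It is real for real $x$ by conjugate symmetry. \qed
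\end{proof}

By Cauchy's estimates, \eqref{eq:K} also holds for the first three $x$-derivatives on $|x|\le19$. The only zero of $g$ in $[0,19]$ is $\pi^2$, and $g'(\pi^2)<0$. So $K_\eps(\cdot,s)$ has exactly one zero $\xi_\eps(s)$ in $[0,19]$, and
\[
\xi_\eps(s)=\pi^2+\Oh(\eps+1/s),\qquad\xi_\eps(s)-\xi_0(s)=\Oh(\eps),\qquad\xi_\eps'(s)=\Oh(s^{-2}).
\]
Because $\lambda_m\le\gamma$ and $\Lambda\le e$, this zero corresponds to the least positive root in both cases. Thus, for $k\ge k_0$, $m\ge s_0k$, $s=(m+k+1)/k$ and any real $t\ge s_0$,
\begin{equation}\label{eq:roots}
\frac\gamma{\lambda_m}=1+\frac{\xi_\eps(s)}{2s^2},\qquad
\frac e{\Lambda(t)}=1+\frac{\xi_0(t+1)}{2(t+1)^2}.
\end{equation}
In particular $\lg(e/\Lambda(t))=\Oh(t^{-2})$. So $\Phi$ is bounded, and $\Phi(\infty)-\Phi(t)=\Oh(1/t)$.

\begin{lemma}\label{lem:wide}
For $k>k_0$ and $m\ge s_0k$ the following hold.
\begin{enumerate}
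\item[(a)] $\lambda_m=\frac\gamma e\Lambda(m/k)\,(1+\Oh(k/m^2))$.
\item[(b)] $r_{m+1}(0)/r_m(0)=\theta(1+\Oh(1/m))$ and $\ell^-_m(m-1)/\ell_m(m-1)=e^{\Oh(m/k^2)}$.
\item[(c)] $\ip{\ell_m}{r_m}\asymp k(m/k)^3\theta^m$, and
\[
\frac{\ip{\ell_m}{r_{m+1}}}{\ip{\ell_m}{r_m}}=\theta\Big(1+\frac3{2m}+\Oh\Big(\frac k{m^2}+\frac1{k^2}\Big)\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\eps=1/k$, $t=m/k$, $s=t+1+\eps$, $\xi=\xi_\eps(s)$ and $K=K_\eps$. The two right-hand sides in \eqref{eq:roots} differ by $\Oh(\eps/t^2)$, which proves (a).

(b) By Lemma~\ref{lem:K}, $r_m(0)=\ell_m(m-1)=\theta^{m-1}\omega_\eps(t)$, where
\[
\omega_\eps(t)=2t\,K_\eps\big(\xi_\eps(s)t^2/s^2,\ t\big),\qquad s=t+1+\eps .
\]
We regard this as a function of real $t\ge s_0$, also for $\eps=0$. The first argument of $K_\eps$ is $\xi-\Theta(1/t)$, and its $t$-derivative is $\Oh(t^{-2})$. Also $K(\xi,t)=K(\xi,s)+\Oh(t^{-2})=\Oh(t^{-2})$, and $-K_x\asymp1$ near $\pi^2$. Together with \eqref{eq:K} this gives
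\[
\omega_\eps(t)\asymp1,\qquad\omega_\eps'(t)=\Oh(1/t),\qquad\omega_\eps(t)-\omega_0(t)=\Oh(\eps t).
\]
Increasing $m$ by one increases $t$ by $\eps$, which proves the first claim. Replacing $k$ by $k-1$ multiplies $\theta$ by $1-1/k^2$ and changes $\omega$ by $\Oh(\eps t)=\Oh(m/k^2)$, which proves the second.

(c) Differentiating \eqref{eq:gf} with respect to $z$ shows that
\[
\ip{\ell_m}{r_m}=-F'_{m+k}(z_m)=-4\gamma s^3\theta^{m+k}K_x(\xi,s),
\]
and the first claim follows. Subtracting two copies of \eqref{eq:gf} gives
\[
\Sigma:=\sum_{p=0}^mF_p(z_m)F_{m-p}(z_{m+1})
=-\frac{F_{m+k+1}(z_m)-F_{m+k+1}(z_{m+1})}{z_m-z_{m+1}}
=\frac{z_mF_m(z_m)}{z_m-z_{m+1}} .
\]
Removing the term $p=m$, we obtain
\[
\ip{\ell_m}{r_{m+1}}=\Sigma-F_m(z_m)=\Sigma\, z_{m+1}/z_m=\Sigma\,(1+\Oh(\eps/s^2)).
\]
By Lemma~\ref{lem:K}, the divided difference $\Sigma$ equals $-4\gamma(s+\eps)^3\theta^{m+k+1}$ times the mean of $K_x(\cdot,s+\eps)$ over an interval. The endpoints of this interval are $\xi_\eps(s+\eps)=\xi+\Oh(\eps/s^2)$ and $\xi(1+\eps/s)^2$. By Taylor's formula the mean is
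\[
K_x(\xi,s)+\frac\eps s\,\xi K_{xx}(\xi,s)+\Oh(\eps/s^2).
\]
Since $4xg''+6g'+g=0$, we have $\xi K_{xx}/K_x=-\frac32+\Oh(\eps+1/s)$ at $(\xi,s)$. The ratio in (c) is therefore
\[
\theta\big(1+(3-\tfrac32)\eps/s+\Oh(\eps/s^2+\eps^2/s)\big).
\]
It remains to note that $\eps/s=1/m+\Oh(k/m^2)$. \qed
\end{proof}

\subsection{Counting Walks in the Wedge}

For $n\ge k$ define $\Pi(n)=k!\prod_{m=k+1}^n\frac\gamma e\Lambda(m/k)$. Let $n_0=12k(k+1)$.

\begin{lemma}\label{lem:medium}
If $k\le n\le2n_0$, then $N(n)\asymp(k/n)^{3/2}\Pi(n)$.
\end{lemma}
\begin{proof}
Only finitely many pairs $(k,n)$ have $k\le k_0$, so assume $k>k_0$. Let $m_0=s_0k$. If $n\le m_0$, the claim follows from $N(k)=k!$ and \eqref{eq:ratio}, since there are $\Oh(k)$ factors, each with relative error $\Oh(1/k)$.

Now let $m_0\le m\le2n_0$. By Lemma~\ref{lem:compare}, the quotient $a_m(p)/(N(m-1)\ell_m(p))$ is nonincreasing in $p$. It starts at $1$, and its last value is at least $\ell_m^-(m-1)/\ell_m(m-1)$. So Lemma~\ref{lem:wide}(b) gives
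\begin{equation}\label{eq:shape}
a_m(p)=N(m-1)\,\ell_m(p)\,e^{\Oh(m/k^2)}\qquad(0\le p<m).
\end{equation}
Put $X_m=\ip{a_m}{r_m}$. By \eqref{eq:shape}, Lemma~\ref{lem:wide}(c) and \eqref{eq:ratio},
\begin{equation}\label{eq:X}
X_m\asymp N(m)\,(m/k)^3\theta^m .
\end{equation}

Let $c=r_{m+1}(0)/r_m(0)$ and $\Delta=r_{m+1}-c\,r_m$. By Lemma~\ref{lem:compare}, $\Delta$ is nonnegative. Since $a_{m+1}=a_mT_{m+1}$,
\[
\frac{X_{m+1}}{X_m}=\lambda_{m+1}\frac{\ip{a_m}{r_{m+1}}}{\ip{a_m}{r_m}}
=\lambda_{m+1}\Big(c+\frac{\ip{a_m}{\Delta}}{\ip{a_m}{r_m}}\Big).
\]
All vectors in the last fraction are nonnegative. So by \eqref{eq:shape}, replacing $a_m$ by $\ell_m$ changes that fraction by a factor $e^{\Oh(m/k^2)}$. After the replacement the fraction is $\Oh(1/m)$, by Lemma~\ref{lem:wide}(b) and (c). As $m=\Oh(k^2)$, the replacement causes an additive error of only $\Oh(1/k^2)$. Parts (a) and (c) now give
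\[
\frac{X_{m+1}}{X_m}=\theta\,\frac{\Pi(m+1)}{\Pi(m)}\Big(1+\frac3{2m}+\Oh\Big(\frac k{m^2}+\frac1{k^2}\Big)\Big).
\]
The error terms sum to $\Oh(1)$ over $m_0\le m<n$. Hence
\[
X_n/X_{m_0}\asymp\theta^{n-m_0}(n/k)^{3/2}\,\Pi(n)/\Pi(m_0).
\]
Substitute \eqref{eq:X} and $N(m_0)\asymp\Pi(m_0)$ to finish. \qed
\end{proof}

\begin{lemma}\label{lem:long}
If $n\ge2n_0$, then $N(n)/N(2n_0)\asymp\gamma^{n-2n_0}(n_0/n)^{3/2}$.
\end{lemma}
\begin{proof}
Write $h=p+k+1$ and $\psi(p)=h\theta^{-h}$. It suffices to prove that, for all $n\ge2n_0$,
\begin{equation}\label{eq:long}
N(n)\asymp\gamma^{n-n_0}k^{-1}n^{-3/2}\ip{a_{n_0}}{\psi}.
\end{equation}

Let $W_d(p)$ be the number of ways to continue a $k$-walk from $p$ for $d$ steps, with no upper boundary. This is the generalized ballot number~\cite{DM47}
\[
W_d(p)=\frac h{(k+1)d+h}\binom{(k+1)d+h}{d},
\]
as one can also check from $W_d(p)=W_d(p-1)+W_{d-1}(p+k)$. For $d\ge1$ we have $W_d(p)=\psi(p)\rho(h)$, where
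\[
\rho(h)=\theta^h\frac{((k+1)d+h-1)!}{d!\,(kd+h)!},\qquad
\frac{\rho(h+1)}{\rho(h)}=1-\frac{1+h/(k+1)}{kd+h+1}\in[\tfrac12,1].
\]
So $W_d/\psi$ is nonincreasing, and this is also true for $d=0$. Stirling's formula gives $\rho(0)\asymp\gamma^d/(kd^{3/2})$. If $p<n_0\le d$, then $\rho(h)/\rho(0)$ is a product of $\Oh(d)$ factors, each $1-\Oh(1/d)$. Hence
\begin{equation}\label{eq:W}
W_d(p)\asymp\psi(p)\,\gamma^d/(kd^{3/2})\qquad(0\le p<n_0\le d).
\end{equation}
Taking $d=n-n_0$ proves the upper bound in \eqref{eq:long}. The lower bound follows from \eqref{eq:W} and the next two claims.

\emph{The terms with $p\le n_0/2$ make up a constant fraction of $\ip{a_{n_0}}{\psi}$.} This is trivial for the finitely many $k\le k_0$. For larger $k$, \eqref{eq:shape} lets us replace $a_{n_0}$ by $\ell_{n_0}$. If $p+1<s_0k$, then $\ell_{n_0}(p)\le1$ and $\theta^{-p}=\Oh(1)$. Otherwise, with $\xi=\xi_\eps((n_0+k+1)/k)$, Lemma~\ref{lem:K} gives
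\[
\theta^{-p}\ell_{n_0}(p)=\frac{2(p+1)}k\,K_\eps\Big(\frac{\xi\,(p+1)^2}{(n_0+k+1)^2},\frac{p+1}k\Big).
\]
This is always $\Oh(k)$. It is $\Omega(k)$ for $n_0/4\le p\le n_0/2$, because $g$ is positive on $[0,5]$. So $\ell_{n_0}(p)\psi(p)$ is $\Oh(k^3)$ for all $p$ and $\Omega(k^3)$ on this quarter of the range.

\emph{If $p\le n_0/2$, then at least a third of the continuations from $p_{n_0}=p$ satisfy $p_m<m$ for all $n_0\le m\le n$.} Choose a continuation uniformly at random, and let $h_m=p_m+k+1$. Given the past, $p_{m+1}=q$ with probability proportional to $W_{n-m-1}(q)$, for $0\le q\le p_m+k$. Since $W_d/\psi$ is nonincreasing, this law is stochastically dominated by the law proportional to $\psi(q)$ on the same interval.

To describe the latter, let $Z=k-G$, where $\Pr[G=j]=(1-\theta)\theta^j$ for $j\ge0$. Then $\mathbb EZ=0$, $\mathbb EZ^2=k(k+1)$ and $\mathbb EZ^3<0$. Under the dominating law, $h_{m+1}$ is distributed as $h'=h_m+Z$, restricted to $h'>k$ and reweighted by $h'$. Conditioned on $h'\le k$, the variable $h'$ has the law of $Z$, because $G$ is memoryless. Therefore
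\begin{align*}
\mathbb E[h';\,h'>k]&=h_m,\\
\mathbb E[h'^3;\,h'>k]&=h_m^3+3h_mk(k+1)+\Pr[h'>k]\,\mathbb EZ^3 .
\end{align*}
Dividing, we find $\mathbb E[h_{m+1}^2\mid\text{past}]\le h_m^2+n_0/4$. It follows that
\[
Y_m=h_m^2/m^2+n_0/(4m)
\]
is a nonnegative supermartingale. It starts at $Y_{n_0}\le(7/12)^2+1/4<2/3$, and $p_m\ge m$ forces $Y_m\ge1$. By the maximal inequality, this ever happens with probability less than $2/3$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
For all $1\le k\le n$, the optimal size of an encoding for range top-$k$ queries, or for range $k$-selection queries, is
\[
(k+1)nH\big(\tfrac1{k+1}\big)-k\,\Phi(n/k)+2\lg k-\tfrac32\lg n+\Oh(1)
\]
bits, where the implied constant is absolute.
\end{theorem}
\begin{proof}
Since $\lg(e/\Lambda(m/k))=\Oh(k^2/m^2)$ for $m\ge k$, we have $\Pi(n)/\Pi(2n_0)\asymp\gamma^{n-2n_0}$ for $n\ge2n_0$. So Lemmas~\ref{lem:medium} and~\ref{lem:long} give $N(n)\asymp(k/n)^{3/2}\Pi(n)$ for all $n\ge k$.

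On $[1,\infty)$ the function $\lg(e/\Lambda)$ is monotone and bounded. Hence
\[
\sum_{m=k+1}^n\lg\frac e{\Lambda(m/k)}=k\,\Phi(n/k)-k\,\Phi(1)+\Oh(1).
\]
Also $\Phi(1)=2\lg e$, so Stirling's formula gives $\lg k!=k\lg\gamma-k\Phi(1)+\frac12\lg k+\Oh(1)$. Thus $\lg\Pi(n)=n\lg\gamma-k\Phi(n/k)+\frac12\lg k+\Oh(1)$, and the theorem follows. \qed
\end{proof}

\section{Data Structure for Top-$k$ Queries}\label{sec:ds}

We work in the word-RAM with words of $\Theta(\lg n)$ bits. Fix an integer $c\ge1$, and put $\tau=\lceil\lg n\rceil^{c+2}$ and $\kappa=\max(k,\tau)$. We call an array \emph{short} if its length is at most $2\kappa\tau^2$. We first reduce the problem to short arrays, and then store each of them in nearly optimal space.

\subsection{Decomposing the Array}

We use the following result of Frederickson.

\begin{lemma}[\cite{F87}]\label{lem:fred}
For $r\ge2$, the edges of a planar graph with $v$ vertices can be divided into $\Oh(1+v/r)$ regions, each with at most $r$ vertices, so that there are $\Oh(v/\sqrt r)$ incidences between regions and boundary vertices. Here a boundary vertex is one that lies in more than one region.
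\end{lemma}

\begin{lemma}\label{lem:pieces}
If $n>2\kappa\tau^2$, then $A$ has $\Oh(n/(\kappa\tau^2))$ short subsequences, called pieces, of total length $n+\Oh(n/\tau)$, and an index of $\Oh(n\lg n/\tau)$ bits with the following property. Given $[i,j]$, the index finds a piece containing the top $k$ elements of $A[i..j]$. It also translates ranges of $A$ into ranges of a piece, and positions of a piece into positions of $A$. Each operation takes $\Oh(\lg n)$ time.
\end{lemma}
\begin{proof}
Reveal $x_m$ at time $m$, and maintain a partition of $[1,n]$ into intervals called \emph{slabs}. At time $0$ there is one slab. When a slab contains $2\kappa$ revealed positions, cut it into two slabs with $\kappa$ each. We stop at time $n+1$, having created $\Oh(n/\kappa)$ slabs. Let $P(C)$ be the set of revealed positions in slab $C$ at the end of its life, so $|P(C)|\le2\kappa$.

Draw each slab as the product of its interval and its lifetime. These rectangles tile a rectangle. Joining two slabs whenever they share a boundary segment gives a connected planar graph. Apply Lemma~\ref{lem:fred} with $r=\tau^2$. The piece of a region is the union of the sets $P(C)$ over its vertices.

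Call a position \emph{shared} if it lies in $P(C)$ for a boundary vertex $C$. The slabs $C$ with $x\in P(C)$ form a path in the graph, so an unshared position lies in exactly one piece. Suppose that a shared position $x$ lies in the piece of some region. Following its path from that region to the first boundary vertex, we see that $x\in P(C)$ for a boundary vertex $C$ of that same region. Hence shared positions occur $\Oh(n/\tau)$ times in total, which bounds the total length.

If $x$ and $x+1$ are both unshared, then they lie in the same piece, because their final slabs are equal or adjacent. So the pieces consist of $\Oh(n/\tau)$ maximal runs of consecutive positions. We store the endpoints of each run and its offset in its piece, and translate by binary search.

Now consider the cuts that separate two positions of $[i,j]$. If there is at most one, the range is covered by one final slab or by two adjacent ones, and some piece contains all of it. Otherwise, let $C$ be the slab split by the second earliest such cut. Just before this split, the range is covered by $C$ and its neighbour $C'$ across the earliest cut. Just after it, the range contains a whole slab with $\kappa\ge k$ revealed positions. So the top $k$ positions lie in $P(C)\cup P(C')$, and we use the region containing the edge $CC'$.

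We store the cuts in position order, with their times. A balanced tree over them records the two earliest cuts below each node. Each cut and each final slab also stores the $\Oh(1)$ piece numbers that the above cases can require. This takes $\Oh(n/\kappa)$ words. \qed
\end{proof}

\subsection{Storing a Short Array}

\begin{lemma}\label{lem:short}
A short array of length $L\le n$ can be stored in
\[
\lg N(L)+\Oh\big((L+k)\lg^2n/\tau+\lg n\big)
\]
bits so that range $k$-selection takes $\mathrm{polylog}(n)$ time.
\end{lemma}
\begin{proof}
If $k<\tau^8$, then $L$ is polylogarithmic. We store the encoding of Theorem~\ref{thm:exact} and decode all of it at query time.

Assume $k\ge\tau^8$, and replace the array by its canonical form. Cut it into $\sigma\le2\tau^3$ blocks of $B=\lceil k/\tau\rceil$ consecutive positions, the last possibly shorter. Let $B_1,\dots,B_\sigma$ be their lengths. Put $b=\tau^4$, so that $\sigma b\le2B$.

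\emph{The tree.} The children of the root are the blocks. Each block is halved recursively until at most $b$ positions remain. A leaf with $v$ positions stores their order in $\lceil\lg v!\rceil$ bits. An internal node has a word that lists, for its elements by decreasing value, the child containing each. We cut every word into \emph{chunks} of $b$ letters, the last possibly shorter. For each chunk we store a pointer to its code, and the number of occurrences of every letter before it and inside it.

Suppose that any chunk can be decoded in polylogarithmic time. Then we can read any letter of a word and count its occurrences in any prefix. One descent of the tree thus finds $x_m$, or counts how many of $x_1,\dots,x_m$ lie in a given prefix of the array. To answer a query, binary search for the least $m$ such that $[i,j]$ contains $k'$ of $x_1,\dots,x_m$, and return $x_m$.

\emph{Chunks below the root.} As in~\cite{RRR07}, we store the lexicographic rank of the chunk among the binary words with the same letter counts. Consider a node whose children have sizes $v_1$ and $v_2$. The product of the numbers of possible ranks over its chunks is at most $\binom{v_1+v_2}{v_1}$. These binomials and the factorials at the leaves multiply to $\prod_\alpha B_\alpha!$. So everything below the root takes $\sum_\alpha\lg B_\alpha!+\Oh((L/b+\sigma)\lg^2n)$ bits.

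\emph{Chunks of the root.} Consider a chunk of length $b'\le b$ that is preceded by $m_0$ letters, of which $u_\alpha$ equal $\alpha$. Let $M=m_0+\sigma b$. Divide $[0,M-1]$ into consecutive intervals $J_1,\dots,J_\sigma$ with $|J_\alpha|=u_\alpha+b$. Put $\hat k=k+4B$. Call a word \emph{admissible} if $\max J_\beta\le\min J_\alpha+\hat k$ whenever the letter $\beta$ directly follows the letter $\alpha$.

Our chunk is admissible. This is clear when $\beta\le\alpha$. When $\beta>\alpha$, condition~\eqref{eq:canon} gives $u_{\alpha+1}+\dots+u_{\beta-1}<k$, and so
\[
|J_\alpha|+\dots+|J_\beta|<k+2B+\sigma b\le\hat k .
\]

The \emph{weight} of a word is the product of $|J_\alpha|$ over its letters. Let $Q$ be the total weight of the admissible words of length $b'$. In lexicographic order, give these words consecutive subintervals of $[0,Q)$ with lengths equal to their weights. If our chunk has weight $w$, its subinterval contains a multiple of $2^{\lfloor\lg w\rfloor}$. We store this number in $\lg(Q/w)+\Oh(\lg n)$ bits. To decode it, compute by dynamic programming the total weight of the admissible words of each length and first letter, and then recover the letters one by one. This takes time polynomial in $b$, $\sigma$ and $\lg n$.

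It remains to sum $\lg(Q/w)$ over the chunks. The $i$-th occurrence of $\alpha$ in the word of the root contributes a factor $u_\alpha+b\ge i$. Hence $\sum\lg w\ge\sum_\alpha\lg B_\alpha!$, which cancels the main cost below the root.

Choosing a point of $J_\alpha$ for each letter $\alpha$ shows that $Q$ is at most the number of $\hat k$-walks of length $b'$ in $[0,M-1]$. Such walks can be concatenated freely if each is preceded by a fixed climb from $0$ to $M-1$, which takes $\Oh(\sigma)$ steps. So $Q\le\hat\lambda^{\,b'+\Oh(\sigma)}$, where $\hat\lambda\le M$ is the growth rate of $\hat k$-walks in this strip. By \eqref{eq:round} and the monotonicity of $\Lambda$, we have $\hat\lambda\le(\hat k+1)\Lambda(M/k)$. Therefore
\[
\sum\lg Q\le\sum_{m=1}^L\lg\Big((\hat k+1)\Lambda\Big(\frac{m+\sigma b}k\Big)\Big)+\Oh\big((L/b+1)\sigma\lg n\big).
\]
Replacing $\hat k+1$ by $k-1$ changes the right-hand side by $\Oh(L/\tau)$. Removing the shift $\sigma b$ changes it by $\Oh(\sigma b\lg n)=\Oh(k\lg n/\tau)$, since $1/k\le\Lambda(m/k)\le e$. By \eqref{eq:ratio}, the sum that remains is at most $\lg N(L)$. Finally, the last error term and the counters of the root both amount to $\Oh((L+k)\lg n/\tau)$ bits. \qed
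\end{proof}

\subsection{Wrap Up}

\begin{theorem}\label{thm:ds}
For every constant $c$ there is a constant $c'$ such that the following holds for all $1\le k\le n$. There is a data structure of $\lg N_k(n)+\Oh(n/\lg^cn)$ bits that answers range $k$-selection queries in $\Oh(\lg^{c'}n)$ time. It reports the top $k'\le k$ positions of a range in $\Oh(k'\lg^{c'}n)$ time.
\end{theorem}
\begin{proof}
If $A$ is short, apply Lemma~\ref{lem:short}. Otherwise apply it to every piece from Lemma~\ref{lem:pieces}, and answer each query inside the piece that the index returns. Since $N(L)\le\gamma^L$, the total space is at most
\[
(n+\Oh(n/\tau))\lg\gamma+\Oh(n\lg^2n/\tau)=n\lg\gamma+\Oh(n/\lg^cn).
\]
By Theorem~\ref{thm:main}, $n\lg\gamma=\lg N(n)+\Oh(k+\lg n)$, and in this case $k<n/\tau^2$. A top-$k'$ query is answered by $k'$ selection queries. \qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{DM47} Dvoretzky, A., Motzkin, T.: A problem of arrangements. Duke Math. J. 14 (1947)
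\bibitem{FH11} Fischer, J., Heun, V.: Space-efficient preprocessing schemes for range minimum queries on static arrays. SIAM J. Comput. 40(2) (2011)
\bibitem{F87} Frederickson, G.N.: Fast algorithms for shortest paths in planar graphs, with applications. SIAM J. Comput. 16(6) (1987)
\bibitem{GHJM03} Gascuel, O., Hendy, M.D., Jean-Marie, A., McLachlan, R.: The combinatorics of tandem duplication trees. Syst. Biol. 52(1), 110--118 (2003)
\bibitem{GN15} Gawrychowski, P., Nicholson, P.K.: Optimal encodings for range top-$k$, selection, and min-max. In: ICALP (2015). arXiv:1411.6581
\bibitem{GGV03} Grossi, R., Gupta, A., Vitter, J.S.: High-order entropy-compressed text indexes. In: SODA (2003)
\bibitem{GINRS17} Grossi, R., Iacono, J., Navarro, G., Raman, R., Satti, S.R.: Asymptotically optimal encodings of range data structures for selection and top-$k$ queries. ACM Trans. Algorithms 13(2) (2017)
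\bibitem{JS25} Jo, S., Satti, S.R.: Encoding data structures for range queries on arrays. OASIcs 132, Article 12 (2025)
\bibitem{JL11} J{\o}rgensen, A.G., Larsen, K.G.: Range selection and median: tight cell probe lower bounds and adaptive data structures. In: SODA (2011)
\bibitem{K68} Karlin, S.: Total Positivity. Stanford University Press (1968)
\bibitem{P18} Pilaud, V.: Brick polytopes, lattice quotients, and Hopf algebras. J. Combin. Theory Ser. A 155 (2018). arXiv:1505.07665
\bibitem{RRR07} Raman, R., Raman, V., Satti, S.R.: Succinct indexable dictionaries with applications to encoding $k$-ary trees, prefix sums and multisets. ACM Trans. Algorithms 3(4) (2007)
\bibitem{YZ04} Yang, J., Zhang, L.: On counting tandem duplication trees. Mol. Biol. Evol. 21(6) (2004)
\end{thebibliography}

\appendix

\section{Exact Bounds for Unsorted Top-$k$ and Fixed-Rank Selection}\label{app}

An \emph{unsorted} query returns the top $k$ positions of a range as a set. A \emph{fixed-rank} query takes a range of length at least $k$ and returns only the position of its $k$-th largest element.

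\begin{lemma}
For $1\le k\le n$, the number of tables of answers is $N_k(n)/k!$ for unsorted queries and $N_k(n)/(k-1)!$ for fixed-rank queries.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exists} it suffices to consider canonical arrays. Permuting the $k$ largest values changes only $p_1,\dots,p_k$. The array stays canonical, since $p_{m+1}\le k$ for $m\le k$, and no unsorted answer changes.

Conversely, suppose that two canonical arrays have the same unsorted answers. The query $[1,n]$ shows that they have the same set $\{x_1,\dots,x_k\}$. If $x_m\ne x'_m$ for some $m>k$, repeat the proof of Lemma~\ref{lem:unique} with the least such $m$. As $|S|\ge k$, the range $[x_i,v]$ can be enlarged until it contains exactly $k-1$ members of $S$. Its unsorted answer then reveals its largest element outside $S$, and so distinguishes the arrays. Hence each unsorted table comes from exactly $k!$ canonical arrays.

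The fixed-rank answers determine the unsorted ones, by induction on the length of the range. For length at most $k$ the set is the whole range. When the range grows by one position and its $k$-th largest element stays the same, so does the set. Otherwise the new position replaces the old $k$-th largest. The fixed-rank answers also determine $x_k$, and they do not change when the $k-1$ largest values are permuted. Hence each fixed-rank table comes from exactly $(k-1)!$ canonical arrays. \qed
\end{proof}

Together with Theorem~\ref{thm:main}, this gives the optimal size of both encodings to within $\Oh(1)$ bits for every $k$.

\end{document}
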